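# Sitewise Generator Decomposition and the Classification of Mixture Steady States for Generalized Zero-Range Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Tol showed that the generator of a boundary-driven generalized zero-range process splits into single-site generators under inhomogeneous product measures. He deduced a sufficient condition for the steady state to be a mixture of product measures with a spatially Markov mixing measure. We determine the exact range of both results. First, we find all mass-exchange rates for which the decomposition holds; they form a strictly larger class. Second, we consider arbitrary graphs, potentials and mass functions for which equal reservoirs give the equilibrium product measure. We prove that the Markov criterion applies on an interval of reservoir values only for zero-range processes with a single batch size and for the destination-weighted harmonic chain. For mass functions of a common shape we also classify the steady states that are mixtures with parameters between the reservoir values, with no Markov assumption. Finally, we construct a new family of models with a hidden parameter process, which shows that these two assumptions cannot both be dropped.

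## 1 Introduction

A particle system coupled to unequal reservoirs settles into a non-equilibrium steady state (NESS), which can seldom be written down. Among systems whose rates depend only on the departure site, there are two well-understood exceptions. The ordinary zero-range process has a product NESS [11]. The harmonic models [7, 8] have a NESS of the form

$$\mu_\Lambda=\int\bigotimes_{i\in V}\nu_{p_i}\,\Lambda(dp),\tag{1.1}$$

where the $\nu_q$ are the equilibrium marginals and, on the chain, $\Lambda$ is an ordered Dirichlet law [2, 3].

Following the hidden temperature construction of [4], Giardinà, Redig and van Tol [9] explained (1.1) by a Markov dynamics on the parameters. Van Tol [14] then showed that part of this structure is present in every generalized zero-range process. Under a product of the $\nu_{p_i}$, the generator acts as a sum of single-site generators [14, Theorem 2.1]. Consequently, (1.1) is stationary whenever the conditional laws of $\Lambda$ solve the single-site problems [14, Theorem 2.2]. He applied this criterion to a class of asymmetric harmonic chains, and to models with a shock whose rates are tuned to the two reservoir values.

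These results are sufficient conditions, and they leave open how many models the method can solve. In this paper we prove converses.

### 1.1 Summary of the main new results

1. **The exact range of the decomposition.** Theorem 2.1 gives a necessary and sufficient condition on arbitrary mass-exchange rates. It extends [14, Theorem 2.1] to certain rates that depend on the arrival site.

2. **Classification of Markov mixtures.** Our main result, Theorem 4.1, lists all balanced processes to which [14, Theorem 2.2] applies on an interval of reservoir values, however short. They are the zero-range processes with one batch size and the harmonic chain of [14, Theorem 3.2]. We assume no regularity, monotonicity or support property of $\Lambda$.

3. **Classification of confined mixtures.** Theorem 4.2 drops the Markov property and asks only that the parameters lie between the reservoir values. For mass functions of a common shape, on any graph, this happens exactly for single-batch and harmonic models.

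4. **New models with a hidden parameter process.** Theorem 5.1 proves propagation of mixtures for a one-parameter deformation of the harmonic model. Its NESS is a mixture, although the model belongs to neither list.

The closest earlier classifications start from different hypotheses. Capanna, Gabrielli and Tsagkarogiannis [1] single out the harmonic models by constant diffusivity and quadratic mobility. In [6], the equilibrium marginals are classified for generators that preserve polynomials of degree two. Redig and van Tol [12] characterize the Dirichlet law among Markov families of densities by scale and shift invariance, without reference to a dynamics. Our hypotheses concern only the form of the NESS.

We do not treat unbalanced mass functions, and we do not classify mixtures that are neither Markov nor confined.

### 1.2 Organization of this paper

Section 2 defines the models and characterizes the decomposition. Section 3 studies the single-site problem. Section 4 contains the two classifications, and Section 5 the new models.

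## 2 Generalized zero-range processes and single-site decomposition

### 2.1 Definition of the processes

We use the setting of [14]. Let $G=(V,E)$ be a finite connected simple graph. Each ghost site $g$ is attached to one site of $V$ and has a parameter $p_g$. We write $j\sim i$ for the physical and ghost neighbors of $i\in V$. Fix a potential function $\phi:\mathbb N_0\to(0,\infty)$ with $\phi(0)=1$, and put

$$w=1/\phi,\qquad \rho_k(n)=\frac{w(n-k)}{w(n)}\mathbf 1\{k\le n\},\qquad Z(q)=\sum_{n\ge0}w(n)q^n,\qquad \nu_q(n)=\frac{w(n)q^n}{Z(q)}.$$

Given mass functions $M_{ij}:\mathbb N\to[0,\infty)$, the generator $L$ on $\mathbb N_0^V$ has two kinds of transitions:

- $k$ particles jump from $i\in V$ to $j\sim i$ at rate $M_{ij}(k)\rho_k(\eta_i)$, and disappear if $j$ is a ghost;
- a ghost $g\sim i$ inserts $k$ particles at $i$ at rate $M_{gi}(k)p_g^k$.

Write $\widehat M(q)=\sum_kM(k)q^k$. All parameters belong to the interval $\mathsf D\subset[0,\infty)$ on which $Z$ and all $\widehat M_{ij}$ are finite. We assume $q^*:=\sup\mathsf D>0$. The total insertion rate is finite and constant, so the process does not explode. Stationarity is therefore equivalent to $\mu L=0$.

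We assume $M_{ij}\ne0$ for both orientations of each edge of $G$. A ghost with $M_{gi}\ne0$ is called a *reservoir*; the other ghosts only absorb particles. For $S\subset V$, let $\partial S$ be the set of physical sites and reservoirs outside $S$ that are adjacent to $S$, and let $\partial i=\partial\{i\}$. The process is *balanced* if

$$\sum_{j\sim i}M_{ij}=\sum_{j\sim i}M_{ji}=:M_i\qquad\text{for all }i\in V.\tag{2.1}$$

This is the condition of [14, Proposition 2.2], under which equal reservoirs give the equilibrium product measure. All the explicit steady states in [14] concern balanced processes.

**Definition 2.1.** A mass function $M\neq0$ is *single-batch* if it is supported on one point. It is *harmonic* if, for some $s,\tau,c>0$,

$$w(n)=\tau^n\frac{\Gamma(n+2s)}{n!\,\Gamma(2s)},\qquad M(k)=c\,\frac{\tau^k}{k}.$$

The constant $\tau$ only rescales the parameters, so we take $\tau=1$ in computations.

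### 2.2 Single-site decomposition

Consider an arbitrary conservative generator $L_{\{i,j\}}$ on one edge. When $(\eta_i,\eta_j)=(n,n')$, it moves $k\le n$ particles from $i$ to $j$ at rate $c_k(n,n')$, and $l\le n'$ particles from $j$ to $i$ at rate $c'_l(n,n')$. Let $c(n,n')$ be the total rate. Let $L_i^q$ be the generator on site $i$ obtained by averaging these rates over $n'\sim\nu_q$, and define $L_j^p$ in the same way. For generalized zero-range rates these are the reservoir generators of [14].

**Theorem 2.1 (Characterization of the decomposition).** *Let $I\subset(0,\infty)$ be a non-empty open interval on which $Z<\infty$. Suppose that $c$ is $\nu_p\otimes\nu_q$-integrable for all $p,q\in I$. Then*

$$(\nu_p\otimes\nu_q)[L_{\{i,j\}}f]=(\nu_p\otimes\nu_q)[(L_i^q+L_j^p)f]\tag{2.2}$$

*holds for all $p,q\in I$ and all bounded $f$ if and only if there are constants $M(k),M'(l),C_{kl}$ such that*

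$$c_k(n,n')=\rho_k(n)\Big[M(k)+\sum_lC_{kl}\rho_l(n')\Big],\qquad c'_l(n,n')=\rho_l(n')\Big[M'(l)-\sum_kC_{kl}\rho_k(n)\Big].\tag{2.3}$$

**Proof.** Let $h$ be the density of the signed measure $(\nu_p\otimes\nu_q)L_{\{i,j\}}$ with respect to $\nu_p\otimes\nu_q$. It is integrable with mean zero. The right side of (2.2) corresponds to the density $\mathbb E[h\mid n]+\mathbb E[h\mid n']$. So (2.2) holds exactly when $h$ is additive, meaning that

$$h(n,n')-h(n,0)-h(0,n')+h(0,0)=0\qquad\text{for all }n,n'.$$

Write $c_k(n+k,n')=\rho_k(n+k)B_k(n,n')$ and $c_l'(n,n'+l)=\rho_l(n'+l)B_l'(n,n')$. Then

$$h(n,n')=\sum_{k\le n'}\Big(\frac pq\Big)^k\rho_k(n')B_k(n,n'-k)+\sum_{l\le n}\Big(\frac qp\Big)^l\rho_l(n)B_l'(n-l,n')-c(n,n').$$

This is a Laurent polynomial in $p/q$, so additivity for all $p,q\in I$ is additivity of every coefficient. The coefficient of $(p/q)^k$ vanishes at $n'=0$. It is therefore additive exactly when $B_k$ does not depend on its first argument. In the same way, $B_l'$ must not depend on its second argument.

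The functions $1,\rho_1,\rho_2,\dots$ form a triangular system. Hence there are unique expansions $B_k=M(k)+\sum_lC_{kl}\rho_l$ and $B'_l=M'(l)+\sum_kC'_{kl}\rho_k$. The remaining coefficient $c$ is additive exactly when $\sum_{k,l}(C_{kl}+C'_{kl})\rho_k(n)\rho_l(n')\equiv0$, that is, when $C'=-C$. ∎

Summing (2.2) over the edges gives the decomposition on a graph. The case $C=0$ is [14, Theorem 2.1]. An example with $C\ne0$ is given by $\phi\equiv1$, $0<\kappa\le1$ and

$$c_1=\mathbf 1_{n\ge1}(1+\kappa\mathbf 1_{n'\ge1}),\qquad c_1'=\mathbf 1_{n'\ge1}(1-\kappa\mathbf 1_{n\ge1}).$$

### 2.3 Stationary measures and Markovian mixture structure

From now on we consider balanced generalized zero-range processes. Put

$$F_q(z)=\frac{Z(qz)}{Z(q)},\qquad \psi^M_q(z)=\widehat M(qz)-\widehat M(q).$$

Since $\nu_q[\rho_k(n)z^{n-k}]=q^kF_q(z)$, the jumps from $i$ to $j$ contribute the factor $\psi_{p_i}^{M_{ij}}(z_j)-\psi_{p_i}^{M_{ij}}(z_i)$ to the generating function. Using (2.1), we obtain for $z\in[0,1]^V$

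$$\Big(\bigotimes_i\nu_{p_i}\Big)\Big[L\prod_iz_i^{\eta_i}\Big]=\prod_iF_{p_i}(z_i)\sum_{i\in V}\sum_{j\in\partial i}\big[\psi^{M_{ji}}_{p_j}(z_i)-\psi^{M_{ji}}_{p_i}(z_i)\big].\tag{2.4}$$

For $r\in\mathsf D^{\partial i}$, the single-site generator at $i$ inserts $k$ particles at rate $\sum_jM_{ji}(k)r_j^k$ and removes $k$ particles at rate $M_i(k)\rho_k(n)$. A probability measure $\lambda$ on $\mathsf D$ is a *stationary mixing law for $r$* if $\int\nu_q\,\lambda(dq)$ is stationary for this generator.

**Definition 2.2.** The *Markov criterion applies on an interval $I\subset\mathsf D$* if the following two conditions hold.

- **(M1)** For every $i$ and every $r\in I^{\partial i}$ there is a stationary mixing law.
- **(M2)** For all reservoir parameters in $I$ there is a random $P\in\mathsf D^V$ such that, for each $i$, the conditional law $K_i$ of $P_i$ given the other coordinates is a.s. a stationary mixing law for $(P_j)_{j\in\partial i}$. Here $P_g=p_g$ for reservoirs.

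Both conditions hold whenever the hypotheses of [14, Theorem 2.2] hold for all reservoir values in $I$. That theorem then says that (1.1) is stationary, with $\Lambda$ the law of $P$.

**Definition 2.3.** A mixture (1.1) is *confined* if $\Lambda$ is supported on $[\min_gp_g,\max_gp_g]^V$, where $g$ runs over the reservoirs.

## 3 Single-site mixing laws

### 3.1 General properties

Fix a site $i$ and write $M=M_i$ and $M^{(j)}=M_{ji}$. Let $D=u\,\frac{d}{du}$, and define

$$m=DZ/Z,\qquad J=D\widehat M,\qquad J^{(j)}=D\widehat M^{(j)}.$$

The density $m$ and the current $J$ are strictly increasing and vanish at $0$. Define $\Phi$ by $DJ=\Phi(J)$. Then $\Phi'(J(u))=D^2J(u)/DJ(u)$ is the mean of $k$ under the weights $k^2M(k)u^k$. This mean is nondecreasing in $u$, so **$\Phi$ is convex**.

**Lemma 3.1.** *A stationary mixing law $\lambda$ for $r$ is supported on $[0,\max r]$. If $r$ is not constant, then $\lambda\ne\delta_{\max r}$.*

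**Proof.** Put $y=\max r$ and $\sigma_n=\int q^nZ(q)^{-1}\lambda(dq)$. Equating the probability flows into and out of $\{0,\dots,n-1\}$ gives

$$\sum_{l<n}w(l)\sum_{k\ge n-l}\sum_{j}M^{(j)}(k)\big[\sigma_{l+k}-r_j^k\sigma_l\big]=0.\tag{3.1}$$

Suppose that $\lambda$ charges $(y,\infty)$. Then $\sigma_{n+1}/\sigma_n$ increases to a limit larger than $y$. For large $n$ we therefore have $\sigma_{l+k}>y^k\sigma_l$ whenever $k\ge1$ and $l+k\ge n$, which contradicts (3.1). If $\lambda=\delta_y$ and $r$ is not constant, the left side of (3.1) is positive for $n=1$. ∎

Let $\max r<q^*$, and let $P$ have a stationary mixing law for $r$. By Lemma 3.1 and (2.4) for one site,

$$\mathbb E\Big[F_P(z)\sum_j\big(\psi_{r_j}^{M^{(j)}}(z)-\psi_P^{M^{(j)}}(z)\big)\Big]=0.\tag{3.2}$$

The left side is analytic near $z=1$. Expanding to second order in $\log z$ gives

$$\sum_j\mathbb E\big[J^{(j)}(r_j)-J^{(j)}(P)\big]=0,\tag{3.3}$$

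$$\sum_j\mathbb E\big[DJ^{(j)}(r_j)-DJ^{(j)}(P)+2m(P)\big(J^{(j)}(r_j)-J^{(j)}(P)\big)\big]=0.\tag{3.4}$$

**Lemma 3.2.** *If (M1) holds on a non-empty open interval $I\subset(0,q^*)$, then $M_{ji}=\pi_{ji}M_i$ for all $j\in\partial i$, with $\pi_{ji}>0$ and $\sum_j\pi_{ji}=1$.*

**Proof.** Fix $q\in I$ and $l\in\partial i$. Take $r_l=q-\varepsilon$ and $r_j=q$ for $j\ne l$. Put $e=J^{(l)}(q)-J^{(l)}(q-\varepsilon)$. We have $P\le q$, and (3.3) gives $\mathbb E[J(q)-J(P)]=e$. Hence $P\to q$ in probability as $\varepsilon\downarrow0$. By (3.4), the convexity of $\Phi$ and the monotonicity of $m$,

$$\begin{aligned}DJ^{(l)}(q)-DJ^{(l)}(q-\varepsilon)+2e\,\mathbb E\,m(P)&=\mathbb E\big[DJ(q)-DJ(P)+2m(P)(J(q)-J(P))\big]\\&\le\big(\Phi'(J(q))+2m(q)\big)e.\end{aligned}$$

Divide by $e$ and let $\varepsilon\downarrow0$. This gives $D^2J^{(l)}\le DJ^{(l)}\cdot D^2J/DJ$ on $I$. The sum of these inequalities over $l$ is an equality, so each of them is an equality. Thus $DJ^{(l)}/DJ$ is constant on $I$, and the claim follows by analyticity. ∎

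For the rest of this section assume $M^{(j)}=\pi_jM$, and write $\psi=\psi^M$. Let $Q$ be independent of $P$ and equal to $r_j$ with probability $\pi_j$. Then (3.2) reads

$$\mathbb E\big[F_P(z)\big(\psi_Q(z)-\psi_P(z)\big)\big]=0,\qquad z\in[0,1].\tag{3.5}$$

**Lemma 3.3.** *Let $\max r<q^*$, and let $P$ have a stationary mixing law for $r$.*

1. *$\mathbb EJ(P)=\mathbb EJ(Q)$. In particular, if $r$ is constant, then $P$ equals that constant.*
2. *If $r$ is not constant, then $\mathbb P(\min r<P<\max r)>0$.*
3. *If $P$ is deterministic and $M$ is not single-batch, then $r$ is constant.*

**Proof.** Part 1 follows from (3.3) and Lemma 3.1.

For part 2, put $X=J(P)$ and $Y=J(Q)$. By (3.4),

$$\mathbb E\Phi(Y)-\mathbb E\Phi(X)=2\operatorname{Cov}(m(P),J(P)).$$

The right side is positive unless $P$ is deterministic. Suppose that $P\notin(\min r,\max r)$ a.s. Let $\ell$ be the affine function that agrees with $\Phi$ at $J(\min r)$ and $J(\max r)$. By convexity, $\mathbb E\Phi(X)\ge\mathbb E\ell(X)=\mathbb E\ell(Y)\ge\mathbb E\Phi(Y)$. So $P$ is deterministic, and part 1 places it in $(\min r,\max r)$. This is a contradiction.

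For part 3, (3.5) gives $P^k=\mathbb EQ^k$ for every $k$ in the support of $M$. If $Q$ is not constant, $(\mathbb EQ^k)^{1/k}$ is strictly increasing in $k$, so there is only one such $k$. ∎

### 3.2 Hidden parameter processes and harmonic models

The next lemma is a version of the intertwining argument of [9, 14].

**Lemma 3.4.** *Let $M_{ij}=a_{ij}M$, and let $\mathsf K\subset[0,q^*)$ be a compact interval containing the reservoir parameters. Let $\mathcal A^p$, $p\in\mathsf K$, be linear operators on $C^1(\mathsf K)$ such that $\mathcal A^pf(q)\le0$ whenever $f$ is maximal at $q$, and*

$$\mathcal A^p[F_\cdot(z)](q)=F_q(z)\big(\psi_p(z)-\psi_q(z)\big).\tag{3.6}$$

*Suppose that $\mathscr L=\sum_i\sum_{j\in\partial i}a_{ji}\mathcal A_i^{p_j}$ maps $C^1(\mathsf K^V)$ into $C(\mathsf K^V)$, where $\mathcal A_i$ acts on $p_i$. Then there is a stationary mixture with $\Lambda$ supported on $\mathsf K^V$. Moreover, $\mathscr L$ generates a Markov process $P(t)$ on $\mathsf K^V$, and the particle system started from $\bigotimes\nu_{p_i}$ has law $\mathbb E_p\big[\bigotimes\nu_{P_i(t)}\big]$ at time $t$.*

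**Proof.** By (3.6), the right side of (2.4) is $\mathscr L\prod_iF_{p_i}(z_i)$. No function $\mathscr Lh$ is strictly positive, because $\mathscr Lh\le0$ at a maximum of $h$. The Hahn–Banach theorem therefore gives a probability measure $\Lambda$ on $\mathsf K^V$ that annihilates the range of $\mathscr L$. Then $\mu_\Lambda L=0$.

A densely defined operator on the continuous functions on a compact metric space, which annihilates constants and satisfies the positive maximum principle, has a solvable martingale problem [5, Theorem 4.5.4]. For any solution, $\mathbb E[\bigotimes\nu_{P_i(t)}]$ solves the forward equation of $L$, by (2.4). Since $L$ does not explode, that equation has only one probability solution with a given initial law.

Finally, $\mu_\Lambda$ determines the moments of $\Lambda(dp)/\prod_iZ(p_i)$, and hence determines $\Lambda$. So the one-dimensional distributions of $P(t)$ are unique, which implies the Markov property [5, Theorem 4.4.2]. ∎

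For $M(k)=1/k$ harmonic, use the variable $\theta=q/(1-q)$ and put $t=1-z$. Then $F_q(z)=(1+t\theta)^{-2s}$ and $\psi_q(z)=-\log(1+t\theta)$. The operators of [9],

$$\mathcal A^{\vartheta}f(\theta)=\int_0^1\big[f(\theta+u(\vartheta-\theta))-f(\theta)\big]\frac{(1-u)^{2s-1}}{u}\,du,$$

satisfy the hypotheses of Lemma 3.4 on every compact interval. Indeed, (3.6) reduces to

$$\int_0^1\big[(1+ua)^{-2s}-1\big](1-u)^{2s-1}\frac{du}{u}=-\log(1+a),\qquad a>-1,$$

which follows by expanding in powers of $a$ and using analyticity.

**Lemma 3.5.** *Let $M$ be harmonic, and let $\Theta,Y$ be $P,Q$ written in the variable $\theta$. The stationary mixing law is unique, and it transforms with $Y$ under affine maps. Its support is contained in $[\min r,\max r]$ and contains $\min r$. If $\Theta_0,Y_0$ denote the centered variables, then*

$$\mathbb E\Theta=\mathbb EY,\qquad\mathbb E\Theta_0^2=\frac{\mathbb EY_0^2}{4s+1},\qquad\mathbb E\Theta_0^3=\frac{\mathbb EY_0^3}{6s^2+6s+1}.\tag{3.7}$$

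**Proof.** Equation (3.5) becomes

$$\mathbb E\big[(1+t\Theta)^{-2s}\big(\log(1+t\Theta)-\log(1+tY)\big)\big]=0\qquad\text{for small }|t|.\tag{3.8}$$

In the coefficient of $t^n$, the moment $\mathbb E\Theta^n$ has a nonzero factor. So the moments of the bounded variable $\Theta$ are determined recursively. By Lemma 3.4 for one site, the unique solution is supported on $[\min r,\max r]$.

We have $1+t(a+b\theta)=(1+ta)(1+t'\theta)$ with $t'=tb/(1+ta)$. Hence (3.8) is invariant under common affine maps of $\Theta$ and $Y$. After centering, its first three coefficients give (3.7).

Finally, shift so that $\min Y=0$. Then (3.8) extends analytically to all $t>0$. If $\Theta\ge\epsilon>0$, its left side is positive for large $t$, because $\mathbb P(Y=0)>0$. So $0$ belongs to the support of $\Theta$. ∎

### 3.3 Expansion near equilibrium

In this subsection $P$ and $Q$ in (3.5) need not be independent.

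**Definition 3.1.** Let $q\in(0,q^*)$. Suppose that $P_n=x_ne^{\varepsilon_n\xi_n}$ and $Q_n=x_ne^{\varepsilon_n\zeta_n}$ satisfy (3.5), where $x_n\to q$, $\varepsilon_n\downarrow0$, and the random variables $\xi_n,\zeta_n$ are uniformly bounded. Any limit in law $(\xi,\zeta)$ of $(\xi_n,\zeta_n)$ is a *tangent pair at $q$*. It is *nontrivial* if $\mathbb P(\xi\ne\zeta)>0$.

Subtracting one constant from both components gives another tangent pair.

**Proposition 3.1.** *Suppose that there is a nontrivial tangent pair at every point of a non-empty open interval $I$. Then $M$ is single-batch or harmonic, or else there are $\alpha,c>0$ and $\beta\ne0$ such that*

$$J=\frac{cm}{1+\beta m},\qquad Dm=m(1+\alpha m)(1+\beta m).\tag{3.9}$$

*In the last case, put $\gamma=\gamma(q)=\alpha(1+\beta m(q))>0$. Then every tangent pair at $q$ satisfies*

$$\mathbb E[\zeta^k-\xi^k]=-\frac k\gamma\,\mathbb E[\xi^{k-1}(\zeta-\xi)]\qquad(k\ge1),\tag{3.10}$$

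$$\mathbb E\big[(\zeta-\xi)^3(3\zeta+5\xi)\big]=0.\tag{3.11}$$

**Proof.** Fix $u\in(0,q)$ and take $z=u/x_n$ in (3.5). For each $k$, Taylor's formula gives

$$\sum_{\substack{a\ge0,\ b\ge1\\a+b\le k}}\frac{\varepsilon_n^{a+b}}{a!\,b!}\,\mathbb E\big[\xi_n^a(\zeta_n^b-\xi_n^b)\big]\,\mathcal F_a\Psi_b=O(\varepsilon_n^{k+1}),\tag{3.12}$$

where

$$\Psi_b=D^{b-1}J(u)-D^{b-1}J(x_n),\qquad \mathcal F_a=\partial_t^a\Big|_{t=0}\frac{Z(ue^t)Z(x_n)}{Z(u)Z(x_ne^t)}.$$

In particular $\mathcal F_0=1$ and $\mathcal F_1=m(u)-m(x_n)$. The case $k=1$ gives $\mathbb E\zeta=\mathbb E\xi$.

*Second order.* Put $\kappa(u,q)=(DJ(u)-DJ(q))/(J(u)-J(q))$. Take $k=2$ in (3.12) and divide by $\varepsilon_n^2\Psi_1$. The first-order term then does not depend on $u$. In the limit,

$$u\longmapsto\tfrac12\mathbb E[\zeta^2-\xi^2]\,\kappa(u,q)+\mathbb E[\xi(\zeta-\xi)]\,m(u)$$

is constant. If $\mathbb E[\zeta^2-\xi^2]=0$, then also $\mathbb E[\xi(\zeta-\xi)]=0$, and so $\mathbb E(\zeta-\xi)^2=0$. A nontrivial pair therefore forces $\kappa(\cdot,q)$ to be an affine function of $m$. By analyticity this holds on all of $(0,q^*)$.

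The function $\kappa$ is symmetric, so on $I^2$ it is affine in each of $m(u)$ and $m(q)$. By analyticity, there are constants such that on $[0,q^*)^2$

$$DJ(u)-DJ(q)=\big[k_0+\alpha(m(u)+m(q))+k_2\,m(u)m(q)\big]\big(J(u)-J(q)\big).$$

Setting $q=0$ gives $DJ=(k_0+\alpha m)J$. Now $DJ/J$ is the mean of $k$ under the weights $kM(k)u^k$. So either $M$ is single-batch, or $DJ/J$ is strictly increasing and $\alpha>0$.

In the second case put $\beta=k_2/\alpha$ and substitute the formula for $DJ$. This gives

$$m(q)J(u)(1+\beta m(u))=m(u)J(q)(1+\beta m(q)).$$

Hence $J(1+\beta m)=cm$ for a constant $c$. The behavior at $0$ gives $c>0$ and $k_0=1$, and then $1+\beta m>0$ on $(0,q^*)$. Taking logarithmic derivatives yields (3.9).

If $\beta=0$, the solution is $m=2s\tau u/(1-\tau u)$ with $2s=1/\alpha$. Then $Z=(1-\tau u)^{-2s}$ and $J=cm$, so $M$ is harmonic.

*Higher orders.* Let $\beta\ne0$, and normalize $M$ so that $c=1$. Then

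$$J=\frac1\beta-\frac1{\beta(1+\beta m)},\qquad DJ=\Big(1-\frac\alpha\beta\Big)J+\frac\alpha\beta\,m,$$

and $D^jm$ is a polynomial of degree $2j+1$ in $m$. We regard all terms of (3.12) as rational functions of $m=m(u)$. They lie in a fixed finite-dimensional space, spanned by $1/(1+\beta m)$ and by powers of $m$. So (3.12) also holds coefficient by coefficient.

Put $\gamma_n=\gamma(x_n)$. Expanding these rational functions at $m=\infty$, we have

$$\Psi_1=\frac{\alpha}{\beta\gamma_n}-\frac1{\beta^2m}+O(m^{-2}),\qquad\Psi_b=\frac\alpha\beta D^{b-2}m+O\big(m^{\max(2b-5,\,0)}\big)\quad(b\ge2),$$

$$\mathcal F_a=D^{a-1}m+O(m^{2a-2})\quad(a\ge1),\qquad\mathcal F_3=D^2m+3m\,Dm+O(m^3).$$

For $k\ge2$, only the terms $\Psi_k$ and $\mathcal F_{k-1}\Psi_1$ in (3.12) reach degree $2k-3$. Their leading coefficients are in the ratio $1:\gamma_n^{-1}$. This proves (3.10).

Now take $k=4$ and work modulo $O(m^3)$. The terms with $a+b\le3$ disappear. Put $H=\frac\alpha\beta D^2m$ and $H'=\alpha^2m^4$. Since $Dm=\alpha\beta m^3+\cdots$ and $D^2m=3\alpha^2\beta^2m^5+\cdots$, we find

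$$\Psi_4\equiv H,\qquad\mathcal F_1\Psi_3\equiv\mathcal F_2\Psi_2\equiv H',\qquad\mathcal F_3\Psi_1\equiv\gamma_n^{-1}H+3(\gamma_n^{-1}-1)H'.$$

The coefficient of $H'$ gives

$$4\,\mathbb E[\xi(\zeta^3-\xi^3)]+6\,\mathbb E[\xi^2(\zeta^2-\xi^2)]+12(\gamma^{-1}-1)\,\mathbb E[\xi^3(\zeta-\xi)]=0.$$

Eliminating $\gamma$ by (3.10) with $k=4$ leaves

$$\mathbb E[3\zeta^4-4\zeta^3\xi-6\zeta^2\xi^2+12\zeta\xi^3-5\xi^4]=0,$$

which is (3.11). ∎

**Remark 3.1.** The last case of Proposition 3.1 describes exponential families with cubic variance function, as studied by Letac and Mora [10]. For example, $w(n)=(n+1)^{n-1}/n!$ and $M(k)=k^{k-2}/k!$ satisfy (3.9) with $\alpha=\beta=1$. Such models pass the second-order test, which is why we need (3.11).

**Proposition 3.2.** *Let $|\partial i|\ge2$, fix $j_0\in\partial i$, and let $I\subset(0,q^*)$ be a non-empty open interval. Suppose that for all $x<y$ in $I$ there is an $r\in[x,y]^{\partial i}$ with $r':=\max_{j\ne j_0}r_j<r_{j_0}$ that has a stationary mixing law supported on $[r',r_{j_0}]$. Then $M$ is single-batch or harmonic.*

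**Proof.** Let $[x,y]$ shrink to $q\in I$, and define $x_n,\varepsilon_n$ by $x_n=\min r$ and $x_ne^{\varepsilon_n}=r_{j_0}$. Along a subsequence we obtain a tangent pair with independent components. Here $\zeta$ takes a value $\zeta_j$ with probability $\pi_j$, and

$$\zeta_{j_0}=1,\qquad\min_j\zeta_j=0,\qquad\xi\ge\max_{j\ne j_0}\zeta_j.$$

This pair is nontrivial, so it remains to exclude (3.9) with $\beta\neq0$.

Subtract the common mean from $\xi$ and $\zeta$, and denote the resulting moments by $\mu_k$ and $s_k$. By independence, (3.10) gives $\mu_k=\frac{\gamma}{\gamma+k}s_k$. Thus $\xi-\mathbb E\zeta$ has the law of $(\zeta-\mathbb E\zeta)U^{1/\gamma}$, where $U$ is uniform on $[0,1]$ and independent of $\zeta$. The support of $\xi$ therefore contains $0$, which forces $\zeta_j=0$ for all $j\ne j_0$.

So $\zeta$ is Bernoulli with parameter $\pi_{j_0}$, whatever the value of $q$. Equation (3.11) becomes

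$$3s_4=\frac{6\gamma}{\gamma+2}\,s_2^2+\frac{5\gamma}{\gamma+4}\,s_4.$$

The right side is strictly increasing in $\gamma>0$, so $\gamma(q)$ is constant on $I$. This contradicts $\beta\ne0$. ∎

## 4 Classification of mixture steady states

### 4.1 Markov mixtures

**Theorem 4.1 (Converse of the Markov criterion).** *Consider a balanced generalized zero-range process with $N=|V|\ge2$ and at least two reservoirs. The following are equivalent.*

1. *The Markov criterion applies on some non-empty open interval $I\subset(0,q^*)$.*
2. *The Markov criterion applies on $\mathsf D$.*
3. *One of the following holds.*
   - *(a) All mass functions are supported on the same batch size $d$. The graph and the potential are arbitrary.*
   - *(b) $G$ is a chain $1,\dots,N$. There are exactly two reservoirs, $0$ and $N+1$, attached to $1$ and $N$. For every $i\in V$, the mass functions $M_{i-1,i}$ and $M_{i+1,i}$ are equal and harmonic.*

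**Proof.** Clearly 2 implies 1.

We next show that 3 implies 2. In case (a), write $M_{ji}=\pi_{ji}M_i$. By (2.4), the point mass at $(\sum_j\pi_{ji}r_j^d)^{1/d}$ is a stationary mixing law. For (M2), take $P$ deterministic, solving the Dirichlet problem $P_i^d=\sum_j\pi_{ji}P_j^d$. In case (b), the single-site generators are multiples of those of the symmetric harmonic chain. In the variable $\theta$, the rescaled $\mathrm{Beta}(2s,2s)$ laws are stationary mixing laws, and they are the conditional laws of the ordered Dirichlet distribution; see [9] and [14, proof of Theorem 3.2].

Now assume 1. By Lemma 3.2, $M_{ji}=\pi_{ji}M_i$ at every site. By (2.1), $\pi_{ij}M_j=M_{ij}\le M_i$ for every edge. Since $G$ is connected, all $M_i$ have the same support. If this support is a single point, (a) holds. We therefore assume that no $M_i$ is single-batch, and prove (b).

Fix a reservoir $g$. For $x<y$ in $I$, give $g$ the value $y$ and all other reservoirs the value $x$, and let $P$ be as in (M2). We repeatedly use that **redrawing $P_i$ from $K_i$ preserves the law of $P$**.

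*Step 1: a maximum principle.* For every non-empty $S\subset V$,

$$\max_SP\le\max_{\partial S}P\qquad\text{a.s.}\tag{4.1}$$

Suppose this fails, and consider the set of maximizers in $S$. We obtain a non-empty $A\subset V$ such that, with positive probability, $P$ is constant on $A$ and strictly smaller on $\partial A$. Choose $A$ minimal with this property, and pick $i\in A$ adjacent to $\partial A$.

If $A=\{i\}$, this contradicts Lemma 3.1. Otherwise, on the event in question, $i$ has one neighbor with the top value and one with a smaller value. By Lemma 3.1, redrawing $P_i$ lowers it with positive probability. Then $A\setminus\{i\}$ has the same property, contradicting minimality.

In particular $P\le y<q^*$, so Lemma 3.3 applies to every $K_i$.

*Step 2: the interior is charged.* We claim that

$$\mathbb P\big(P\in(x,y)^V\big)>0.\tag{4.2}$$

Let $t$ be the essential supremum of $\min_VP$, and suppose that $t\le x$. List the sites so that each $i$ has a neighbor $j(i)$ which is $g$ or an earlier site. Put $J_i=D\widehat M_i$. For $0\le t'\le t$, define $\ell_g=y$ and, recursively,

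$$J_i(\ell_i)=\pi_{j(i)i}\,J_i(\ell_{j(i)})+(1-\pi_{j(i)i})\,J_i(t').$$

Each $\ell_i$ is continuous in $t'$ and exceeds $t'$. So we can choose $t'$ with $\mathbb P(\min_VP\ge t')>0$ and all $\ell_i>t$. Start from this event and redraw the sites in the listed order. By Lemma 3.3(1), with positive probability every new $P_i$ is at least $\ell_i$. This contradicts the definition of $t$. Hence $P\in(x,y]^V$ with positive probability.

Now list the sites starting from another reservoir, and redraw them in that order. At its turn, each site has a neighbor with value below $y$. Since $N\ge2$, it also has a neighbor with value above $x$. By Lemma 3.3(1) and (2), its new value lies in $(x,y)$ with positive probability. This proves (4.2).

*Step 3: the graph is a harmonic chain.* Put $i_0=g$. We construct by induction a path $i_0,i_1,\dots,i_k$, not depending on $x,y$, with the following two properties.

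- For $1\le l<k$, the function $M_{i_l}$ is harmonic and $\partial i_l=\{i_{l-1},i_{l+1}\}$.
- For all $x<y$ in $I$, the event $E_k=\{P\in(x,y)^V,\ P_{i_k}<P_{i_{k-1}}\}$ has positive probability.

For $k=1$, take the site to which $g$ is attached and use (4.2). Suppose the path has been constructed for some $k<N$. Put

$$i=i_k,\qquad S=V\setminus\{i_1,\dots,i_k\},\qquad T=\max_SP.$$

The set $\partial S$ consists of $i$ and possibly some reservoirs with value $x$. By (4.1), $P_i\ge T$ a.s. on $\{T>x\}$. Since $T$ does not involve $P_i$,

$$K_i\text{ is supported on }[T,\infty)\quad\text{a.s. on }\{T>x\}.\tag{4.3}$$

On $E_k$, all neighbors of $i$ other than $i_{k-1}$ have values in $[x,T]$, and $T\le P_i<P_{i_{k-1}}$. So (4.3) and Lemma 3.1 give the hypothesis of Proposition 3.2 with $j_0=i_{k-1}$. Hence $M_i$ is harmonic.

By Lemma 3.5, the support of $K_i$ contains the smallest neighboring value. By (4.3), all neighbors of $i$ therefore have value at least $T$, a.s. on $\{T>x\}$. It follows that no reservoir with value $x$ is attached to $i$. It also follows that, on this event, all neighbors of $i$ in $S$ have the value $T$.

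Suppose that $i$ has two neighbors $j\ne j'$ in $S$. On $B=\{P_{j'}>x\}$ we then have $P_j=P_{j'}$ a.s. As $B$ does not involve $P_j$, this gives $K_j=\delta_{P_{j'}}$ a.s. on $B$. By Lemma 3.3(3) and (1), all neighbors of $j$ have the value $P_{j'}$. In particular $P_i=P_{j'}$ a.s. on $B$. The same argument at $i$ shows that all neighbors of $i$ have equal values a.s. on $B$. This is false on $E_k\subset B$.

So $i$ has exactly one neighbor in $S$, which we call $i_{k+1}$. Redrawing $P_i$ on $E_k$ and using Lemma 3.3(2) gives $\mathbb P(E_{k+1})>0$. This completes the induction.

At $k=N$ we find that $G$ is a chain, and that all reservoirs other than $g$ are attached to $i_N$. Repeating the first induction step from one of them shows that it is the only reservoir at $i_N$, and that $M_{i_N}$ is harmonic.

*Step 4: the incoming weights are equal.* Label the chain $0,\dots,N+1$, with $p_0=x$ and $p_{N+1}=y$. Let $\Theta_i$ be $P_i$ in the variable $\theta$. Fix $1\le i<N$, and put $u=\pi_{i+1,i}$ and $v=\pi_{i,i+1}$.

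By (3.7), $\mathbb E\Theta_j$ is strictly increasing in $j$. So $\Theta_{i-1}<\Theta_{i+2}$ with positive probability. On this event, condition on all coordinates except $i$ and $i+1$. By Lemma 3.5, the proof of (4.1) also gives the minimum principle. The affine map sending $\Theta_{i-1},\Theta_{i+2}$ to $0,1$ therefore sends $\Theta_i,\Theta_{i+1}$ to variables $X_1,X_2\in[0,1]$. Again by Lemma 3.5,

$$\mathbb E[X_1^n\mid X_2]=A_nX_2^n,\qquad\mathbb E[(1-X_2)^k\mid X_1]=v_k(1-X_1)^k.$$

Here $A_n=\mathbb EU^n$, where $U$ solves (3.8) for $Y\sim\mathrm{Bernoulli}(u)$. Also $v_1=v$ and $v_2=v^2+v(1-v)/(4s+1)$.

We now use a moment recursion of the kind found in regression characterizations of the beta law [13]. By Lemma 3.3(2), $\mathbb P(0<X_1<1)>0$. Hence $\delta_n:=1-\mathbb EX_1^{n+1}/\mathbb EX_1^n$ lies in $(0,1)$. Computing $\mathbb E[X_1^n(1-X_2)]$ by conditioning on each variable in turn gives

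$$\mathbb EX_2^{n+1}/\mathbb EX_2^n=1-v\delta_n.$$

The same computation for $\mathbb E[X_1^n(1-X_2)^2]$ gives

$$v(\delta_n-\delta_{n+1})+v^2\delta_n\delta_{n+1}=v_2(\delta_n-\delta_{n+1}+\delta_n\delta_{n+1}).$$

Thus $1/\delta_{n+1}-1/\delta_n=(v_2-v^2)/(v-v_2)=1/(4s)$. So $\delta_n=4s/(n+c)$ for some $c>4s$, and

$$\frac{A_{n+1}}{A_n}=\frac{1-\delta_n}{1-v\delta_n}=\frac{n+c-4s}{n+c-4sv}.$$

These are the moment ratios of a beta law, so $U\sim\mathrm{Beta}(c-4s,\,4s(1-v))$.

By (3.7), $U$ has mean $u$ and variance $u(1-u)/(4s+1)$. The two beta parameters therefore sum to $4s$, and the third central moment of $U$ is

$$\frac{u(1-u)(1-2u)}{8s^2+6s+1}.$$

But (3.7) gives the same numerator over $6s^2+6s+1$. Hence $u=1/2$. Then $4s(1-v)=2s$, so $v=1/2$ as well. As $i$ was arbitrary, (b) holds. ∎

**Corollary 4.1.** *Consider the chain of [14, Section 4], with $N\ge2$ and nonzero rightward and leftward mass functions $M_{\mathrm r},M_\ell$. The Markov criterion applies on an open interval if and only if $M_{\mathrm r}$ and $M_\ell$ are supported on the same single point, or are equal and harmonic.*

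In particular, apart from these cases, the Markov mixtures that [14] constructs for tuned reservoir values cannot persist on an interval of reservoir values.

### 4.2 Confined mixtures

We now make no assumption on the conditional laws of $\Lambda$.

**Theorem 4.2 (Classification of confined mixtures).** *Consider a balanced process with $M_{ij}=a_{ij}M$ and at least two reservoirs. It has a confined stationary mixture for all reservoir values in $(0,q^*)$ if and only if $M$ is single-batch or harmonic.*

**Proof.** In the single-batch case, the deterministic profile in the proof of Theorem 4.1 is confined. In the harmonic case, apply Lemma 3.4 with $\mathsf K=[\min_gp_g,\max_gp_g]$.

For the converse, give one reservoir the value $qe^\varepsilon$ and the others the value $q$. Let $P$ have a confined stationary mixing measure. Let $Q_i$ be the value at a neighbor $j\in\partial i$, chosen independently with probability proportional to $a_{ji}$. Integrating (2.4) with $z_j=1$ for all $j\ne i$ shows that $(P_i,Q_i)$ satisfies (3.5).

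Along a subsequence $\varepsilon\downarrow0$, the vector $\varepsilon^{-1}\log(P/q)$ converges in law to some $(\xi_j)$. Its coordinates lie in $[0,1]$, and the reservoir coordinates take both values $0$ and $1$. For each $i$ we obtain a tangent pair $(\xi_i,\zeta_i)$, where $\zeta_i$ is the value of $\xi$ at the random neighbor. At least one of these pairs is nontrivial, because $G$ is connected. By Proposition 3.1, it remains to exclude (3.9) with $\beta\ne0$.

In that case $m(q)\to\infty$ as $q\uparrow q^*$. If $q^*=\infty$, this follows from $w(n)>0$ for all $n$. If $q^*<\infty$ and $m$ were bounded, the differential equation in (3.9) would continue $m$ analytically across $q^*$. We would have $1+\beta m(q^*)\ne0$, since a non-constant solution cannot reach an equilibrium point. So $Z$ and $\widehat M$ would also continue analytically across $q^*$. This contradicts Pringsheim's theorem, by which a power series with nonnegative coefficients is singular at its radius of convergence.

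Since $1+\beta m>0$, it follows that $\beta>0$ and $\gamma(q)\to\infty$. Let $q\uparrow q^*$ and take a further limit in law of $(\xi_j)$. The limit satisfies (3.11) at every site, and (3.10) becomes $\mathbb E\zeta_i^k=\mathbb E\xi_i^k$.

Thus the function $i\mapsto\mathbb E[\xi_i(1-\xi_i)]$ equals its weighted average over $\partial i$, and it vanishes at the reservoirs. It is therefore zero, so every $\xi_i\in\{0,1\}$ a.s. Put $\Delta_i=\zeta_i-\xi_i$. Equality of the means gives $\mathbb P(\Delta_i=1)=\mathbb P(\Delta_i=-1)$, whereas (3.11) gives

$$3\,\mathbb P(\Delta_i=1)=5\,\mathbb P(\Delta_i=-1).$$

So $\Delta_i=0$ a.s. for every $i$. Then $\xi$ is constant on the connected graph together with its reservoirs, which is a contradiction. ∎

**Remark 4.1.** Theorem 4.2 also covers the chain with two nonzero mass functions $M_{\mathrm r},M_\ell$. There the first order of the expansion shows that

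$$\mathbb E[\xi_{i-1}-\xi_i]\,D\widehat M_{\mathrm r}(u)+\mathbb E[\xi_{i+1}-\xi_i]\,D\widehat M_\ell(u)$$

does not depend on $u$. The two coefficients cannot vanish for every $i$. Hence confinement forces $M_{\mathrm r}$ and $M_\ell$ to be proportional.

## 5 New models with a hidden parameter process

One might expect every model with a mixture NESS to be single-batch or harmonic. This is false. For $0<b<1$, take

$$w(0)=1,\qquad w(n)=1-b\quad(n\ge1),\qquad M(k)=\frac{1-b^k}{k}.\tag{5.1}$$

Then $Z(q)=(1-bq)/(1-q)$, $\widehat M=\log Z$ and $\mathsf D=[0,1)$. The limit $b\to0$ is the harmonic model with $2s=1$.

For $f\in C^1$, define

$$R_f(q,t)=\frac{Z(t)\,(t-bq)}{(1-b)Z(q)}\cdot\frac{f(t)-f(q)}{t-q},\qquad \mathcal A^pf(q)=\int_b^1\big[R_f(q,p\sigma)-R_f(q,q\sigma)\big]\frac{d\sigma}\sigma.$$

**Theorem 5.1 (Propagation of mixtures beyond harmonic models).** *Consider a balanced process on any graph, with $M_{ij}=a_{ij}M$ and $w,M$ as in (5.1). Let $y<1$ bound the reservoir parameters. Then $\sum_i\sum_{j\in\partial i}a_{ji}\mathcal A_i^{p_j}$ generates a Markov process $P(t)$ on $[0,y]^V$. The particle system started from $\bigotimes\nu_{p_i}$ has law $\mathbb E_p\big[\bigotimes\nu_{P_i(t)}\big]$ at time $t$. Moreover, it has a stationary mixture for all reservoir values.*

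**Proof.** We check the hypotheses of Lemma 3.4 with $\mathsf K=[0,y]$. Continuity follows from the continuity of difference quotients of $C^1$ functions.

For $p,q>0$ we can write

$$\mathcal A^pf(q)=\int\big(f(t)-f(q)\big)\,\frac{Z(t)}{(1-b)Z(q)\,t}\cdot\frac{t-bq}{t-q}\,\big[\mathbf 1_{(bp,p)}(t)-\mathbf 1_{(bq,q)}(t)\big]\,dt.$$

The factor $(t-bq)/(t-q)$ and the last bracket are both nonpositive on $(bq,q)$, and both nonnegative outside it. So the jump rates are nonnegative, and $\mathcal A^pf(q)\le0$ at a maximum $q>0$ of $f$. The case $p=0$ follows by continuity. For $q=0$ we have $R_f(0,0)=0$ and $R_f(0,t)=Z(t)(f(t)-f(0))/(1-b)$, which gives the same conclusion.

It remains to verify (3.6). Direct computation gives

$$\frac{F_t(z)}{F_q(z)}-1=\frac{(1-b)(t-q)(z-1)(1-btqz)}{(1-tz)(1-bt)(1-bqz)(1-q)}.$$

Put $h(t)=\dfrac{(z-1)t}{(1-t)(1-tz)}$. For $f=F_\cdot(z)$, the preceding identity yields

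$$R_f(q,t)=F_q(z)\,\frac{(z-1)(t-bq)(1-btqz)}{(1-t)(1-tz)(1-bq)(1-bqz)}=F_q(z)\big(h(t)-h(bq)\big).$$

The term $h(bq)$ cancels in the definition of $\mathcal A^p$. Finally,

$$\int_b^1h(p\sigma)\frac{d\sigma}\sigma=\int_{bp}^p\Big(\frac z{1-tz}-\frac1{1-t}\Big)dt=\log\frac{Z(pz)}{Z(p)}=\psi_p(z).$$

This proves (3.6). ∎

In this hidden process a parameter can jump below both its own value and that of its neighbor. The mass function (5.1) is neither single-batch nor harmonic. Hence confinement cannot be removed from Theorem 4.2, and (M1) alone does not imply the conclusion of Theorem 4.1.
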